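\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\A{\mathcal{A}} \def\B{\mathcal{B}}
\def\NC{\operatorname{NC}} \def\sgn{\operatorname{sgn}} \def\pr{\operatorname{pr}}
\def\Hom{\operatorname{Hom}} \def\Ext{\operatorname{Ext}}
\def\dimv{\operatorname{\mathbf{dim}}}

\begin{document}

\title{Reflection subgroups of noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
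Let $c$ be a Coxeter element of an arbitrary Coxeter system of finite rank, and let $x$ lie below $c$ in the absolute order. We prove that $x$ is a Coxeter element of the subgroup $P(x)$ generated by the reflections below $x$. This answers a basic question on generalized noncrossing partitions, for which a positive answer was known in the finite, crystallographic, and rank three cases. It follows that the Hurwitz action on the reduced reflection factorizations of $x$ is transitive, and that every interval in a noncrossing partition poset is again a noncrossing partition poset. The proof is a signed count of inversions. We also prove that two noncrossing partitions satisfy $x\le y$ if and only if $P(x)\subseteq P(y)$, and that every noncrossing partition poset embeds in the one attached to a quiver.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S=\{s_1,\ldots,s_n\}$, and let $T$ be its set of reflections. The \emph{reflection length} $\ell_T(w)$ of $w\in W$ is the least $k$ such that $w=t_1\cdots t_k$ with $t_i\in T$, and a tuple $(t_1,\ldots,t_k)$ attaining this minimum is a \emph{reduced factorization} of $w$. The \emph{absolute order} on $W$ is given by $x\le y$ if $\ell_T(x)+\ell_T(x^{-1}y)=\ell_T(y)$. We fix the \emph{Coxeter element} $c:=s_1\cdots s_n$, the numbering of $S$ being arbitrary.

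\begin{definition}
The \emph{noncrossing partition poset} of $(W,c)$ is $\NC(W,c):=\{x\in W:x\le c\}$ with the absolute order. The \emph{reflection subgroup of $x\in\NC(W,c)$} is
\[
P(x):=\langle t\in T: t\le x\rangle.
\]
\end{definition}

For the symmetric group, $\NC(W,c)$ is the lattice of noncrossing set partitions and $P(x)$ is the Young subgroup permuting each block. In general these posets underlie the dual approach to Artin groups, which led to the proof of the $K(\pi,1)$ conjecture in affine type~\cite{PaoliniSalvetti}; see Paolini~\cite{Paolini} for a survey.

Every subgroup of $W$ generated by reflections is a Coxeter group with a canonical set of generators~\cite{Deodhar,Dyer}. To argue by induction in $\NC(W,c)$ one wants to know the answer to the following question: \emph{is $x$ a Coxeter element of $P(x)$?} Gobet~\cite[Question~6.1]{Gobet} lists it as a classical open question in the subject. The answer is yes for finite $W$ by Bessis~\cite{Bessis}; see also Brady and Watt~\cite{BradyWatt}. It is yes for crystallographic $W$ through the representation theory of hereditary algebras, by Ingalls and Thomas~\cite{IngallsThomas}, Igusa and Schiffler~\cite{IgusaSchiffler}, and Hubery and Krause~\cite{HuberyKrause}. Geometric methods handle the universal Coxeter groups~\cite{BessisFree}, the affine ones~\cite{PaoliniSalvetti}, and those of rank three~\cite{DPS}. One difficulty with infinite groups is that $P(x)$ need not be a parabolic subgroup. We answer the question for all Coxeter systems of finite rank.

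\begin{theorem}\label{thm:Coxeter}
If $x\in\NC(W,c)$ then $P(x)$ has exactly $\ell_T(x)$ canonical generators, and $x$ is their product in a suitable order.
\end{theorem}

The Hurwitz action of the braid group on the reduced factorizations of $c$ is known to be transitive~\cite{IgusaSchiffler}, and the same holds for Coxeter elements of parabolic subgroups~\cite{BDSW}. We obtain this for every element below $c$.

\begin{corollary}\label{cor:Hurwitz}
Let $x\in\NC(W,c)$ and $k=\ell_T(x)$.

\noindent(i) The Hurwitz action on the reduced factorizations of $x$ is transitive, and each of them generates $P(x)$.

\noindent(ii) The interval $[1,x]$ equals $\NC(P(x),x)$. Hence every closed interval of $\NC(W,c)$ is isomorphic to a noncrossing partition poset.

\noindent(iii) No subgroup of $W$ generated by $k$ reflections properly contains $P(x)$.
\end{corollary}

\begin{example}\label{ex:553}
Let $(W,S)$ have the Coxeter diagram on the left below, which is neither of finite type nor crystallographic. Put $t=s_2s_1s_2$ and $r=s_1s_2s_3s_2s_1$. Then $c=rs_2s_4t$, so $x=rs_2s_4$ lies in $\NC(W,c)$. The canonical generators of $P(x)$ are $r,s_2,s_4$, with the Coxeter diagram on the right (see Example~\ref{ex:count}).
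\[
\xymatrix @C=18pt{
s_1 \ar@{-}[r]^5 & s_2 \ar@{-}[r]^5 & s_3 \ar@{-}[r] & s_4 & & & s_2 \ar@{-}[r]^\infty & r \ar@{-}[r] & s_4
}
\]
\end{example}

It is clear that $x\le y$ implies $P(x)\subseteq P(y)$. Our second theorem is the converse, so the order on $\NC(W,c)$ is always an inclusion order, as it is for set partitions.

\begin{theorem}\label{thm:inclusion}
For all $x,y\in\NC(W,c)$ one has $x\le y$ if and only if $P(x)\subseteq P(y)$.
\end{theorem}

In particular, $x\le y$ holds as soon as every reflection below $x$ is below $y$. Along the way we show that $\NC(W,c)$ is isomorphic to an induced subposet of $\NC(\widetilde W,\tilde c)$, where $\widetilde W$ is the Weyl group of a quiver (Theorem~\ref{thm:embedding}).

The proof of Theorem~\ref{thm:Coxeter} uses no representation theory. The roots of a reduced factorization of $x$ span a subspace $U(x)$, and we show that $x$ has only $\ell_T(x)$ inversions in this subspace. If $U(x)$ is a hyperplane then we give each inversion a sign according to the side of $U(x)$ on which it lies. This signed count, a variant of the twisted length functions of Dyer~\cite{DyerTwisted}, vanishes on $x$ and is easy to find for $c$, and comparing the two gives the required bound. Theorem~\ref{thm:inclusion} uses the same number of inversions to carry information from $\widetilde W$ back to $W$.

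Section~\ref{sec:pre} collects the results that we quote. Section~\ref{sec:Euler} contains three lemmas on the Euler form and on inversions. We treat the coatoms of $\NC(W,c)$ in Section~\ref{sec:corank}, and prove Theorem~\ref{thm:Coxeter} and Corollary~\ref{cor:Hurwitz} in Section~\ref{sec:general}. Theorem~\ref{thm:inclusion} is proved in Section~\ref{sec:unfold}, and Section~\ref{sec:future} discusses the limits of these results and some problems left open.

\section{Preliminaries}\label{sec:pre}

\subsection{Coxeter groups and root systems}\label{sec:roots}
Let $m_{st}$ be the order of $st$ for $s,t\in S$. Let $V$ be a real vector space with a basis $\{\alpha_s:s\in S\}$ and a symmetric bilinear form $B$ such that
\[
B(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st}) \ \text{ if } m_{st}<\infty,\qquad B(\alpha_s,\alpha_t)\le-2 \ \text{ if } m_{st}=\infty.
\]
The values on the edges of weight $\infty$ may be chosen independently, and our induction needs this freedom. We call any such pair $(V,B)$ a \emph{geometric representation} of $(W,S)$, and write $\alpha_i:=\alpha_{s_i}$. The following facts are standard; see \cite[Chapter~4]{BjornerBrenti} and \cite{BonnafeDyer}.

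The group $W$ acts faithfully on $V$ and preserves $B$. The set of \emph{roots} $\Phi:=\{w\alpha_s:w\in W,\ s\in S\}$ is the disjoint union of the set $\Phi^+$ of roots with nonnegative coordinates and $\Phi^-:=-\Phi^+$. A root $\beta$ gives the reflection $s_\beta(v)=v-B(\beta,v)\beta$, and $\beta\mapsto s_\beta$ is a bijection from $\Phi^+$ to $T$. If $J\subseteq S$ and a root $\beta$ lies in the span of $\{\alpha_s:s\in J\}$, then $s_\beta$ lies in the \emph{standard parabolic subgroup} $\langle J\rangle$.

The set of \emph{inversions} of $w\in W$ is $N(w):=\Phi^+\cap w\Phi^-$. Its cardinality is the usual length $\ell(w)$, and a positive root $\beta$ belongs to it if and only if $\ell(s_\beta w)<\ell(w)$. A reduced expression $w=s_{i_1}\cdots s_{i_m}$ gives
\begin{equation}\label{eq:N}
N(w)=\{s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}:1\le j\le m\}.
\end{equation}

\subsection{Reflection subgroups}\label{sec:subgroups}
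Let $W'$ be a subgroup of $W$ generated by reflections. Define
\[
\Phi(W'):=\{\beta\in\Phi:s_\beta\in W'\}\quad\text{and}\quad
\Delta(W'):=\{\delta\in\Phi^+:N(s_\delta)\cap\Phi(W')=\{\delta\}\}.
\]
The reflections $s_\delta$ with $\delta\in\Delta(W')$ are the \emph{canonical generators} of $W'$.

\begin{theorem}[Deodhar~\cite{Deodhar}, Dyer~\cite{Dyer}; see also \cite{BonnafeDyer}]\label{thm:Dyer}
Let $W'$ be as above.

\noindent(i) The canonical generators make $W'$ a Coxeter group, possibly of infinite rank. Its set of reflections is $T\cap W'$, and the length of $w\in W'$ is $|N(w)\cap\Phi(W')|$.

\noindent(ii) If $W'$ is generated by $k$ reflections then $|\Delta(W')|\le k$, and every reflection in $W'$ is conjugate in $W'$ to one of these $k$ reflections.

\noindent(iii) A set $\Delta\subseteq\Phi^+$ whose reflections generate $W'$ equals $\Delta(W')$ if and only if, for all distinct $\delta,\delta'\in\Delta$, either $B(\delta,\delta')\le-2$ or $B(\delta,\delta')=-2\cos(\pi/m)$ for an integer $m\ge2$.
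\end{theorem}

Thus if $\Delta(W')$ is linearly independent, then its span is a geometric representation of $W'$, with roots $\Phi(W')$ and positive roots $\Phi(W')\cap\Phi^+$.

For a subspace $U\subseteq V$ we put $W_U:=\langle s_\beta:\beta\in\Phi\cap U\rangle$. Every $w\in W_U$ satisfies $(w-1)V\subseteq U$. Hence $W_U$ preserves $U$, one has $\Phi(W_U)=\Phi\cap U$, and the length of $w$ in $W_U$ is $|N(w)\cap U|$.

\subsection{The absolute order and the Hurwitz action}
Since $\ell_T$ is invariant under conjugation, $x\le y$ is also equivalent to $\ell_T(yx^{-1})+\ell_T(x)=\ell_T(y)$. A \emph{Hurwitz move} replaces two consecutive entries $(t,t')$ of a tuple of reflections by $(tt't,t)$ or by $(t',t'tt')$. It changes neither the product of the tuple nor the subgroup that the tuple generates, and these moves generate the \emph{Hurwitz action}. By moving entries to the front one finds that $x\le y$ if and only if $x$ is the product of a subsequence of some reduced factorization of $y$. In particular, $P(x)$ is generated by the entries of all reduced factorizations of $x$.

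\begin{theorem}[Baumeister, Dyer, Stump, and Wegener~\cite{BDSW}]\label{thm:BDSW}
Let $r_1,\ldots,r_k$ be distinct elements of $S$. Then $(r_1,\ldots,r_k)$ is a reduced factorization of $r_1\cdots r_k$, and all others are obtained from it by Hurwitz moves.
\end{theorem}

The case $k=n$ is due to Igusa and Schiffler~\cite{IgusaSchiffler}. The theorem also holds in infinite rank, because finitely many reflections always lie in a standard parabolic subgroup of finite rank.

\subsection{Representations of quivers}\label{sec:quivers}
The material here is needed only in Section~\ref{sec:unfold}. Suppose that all $B(\alpha_i,\alpha_j)$ are integers, and let $Q$ be the quiver with $-B(\alpha_i,\alpha_j)$ arrows $i\to j$ for each $i>j$. We regard the dimension vector $\dimv X$ of a finite dimensional complex representation $X$ of $Q$ as an element of $V$. The number $\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$ is the value on $(\dimv X,\dimv Y)$ of the bilinear form $E$ in \eqref{eq:Euler} below.

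An \emph{exceptional sequence of representations} is a sequence $(X_1,\ldots,X_k)$ of indecomposable representations with $\Hom(X_i,X_j)=0$ for $i<j$, $\Ext^1(X_i,X_j)=0$ for $i\le j$, and $\dim\Hom(X_i,X_i)=1$. Our indexing is opposite to that of \cite{CB}.

\begin{theorem}\label{thm:quiver}
Let $Q$ be as above.

\noindent(i) {\rm(Kac~\cite{Kac})} Each $\beta\in\Phi^+$ is the dimension vector of exactly one indecomposable representation up to isomorphism. The dimension vectors of the terms of an exceptional sequence lie in $\Phi^+$.

\noindent(ii) {\rm(Crawley-Boevey~\cite{CB})} Every exceptional sequence extends to one of length $n$. The closure of an exceptional sequence of length $k$ under extensions, kernels, and cokernels is equivalent to the category of representations of an acyclic quiver with $k$ vertices. The inclusion of this subcategory is exact and preserves $\Hom$ and $\Ext^1$.

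\noindent(iii) {\rm(Igusa and Schiffler~\cite{IgusaSchiffler})} The positive roots of a reduced factorization of $c$ are the dimension vectors of an exceptional sequence.
\end{theorem}

\section{The Euler form and inversions}\label{sec:Euler}

Fix a geometric representation $(V,B)$. The \emph{Euler form} is the bilinear form on $V$ with
\begin{equation}\label{eq:Euler}
E(\alpha_i,\alpha_j):=
\begin{cases}
B(\alpha_i,\alpha_j), & i>j,\\
1, & i=j,\\
0, & i<j.
\end{cases}
\end{equation}
It has been used for arbitrary Coxeter groups by Reading and Speyer~\cite{ReadingSpeyer}. Since $E(u,v)+E(v,u)=B(u,v)$, every root $\beta$ satisfies $E(\beta,\beta)=1$ and
\begin{equation}\label{eq:reflect}
E(s_\beta v,\beta)=-E(\beta,v),\qquad E(\beta,s_\beta v)=-E(v,\beta),\qquad\forall v\in V.
\end{equation}
We call a sequence of roots $(\beta_1,\ldots,\beta_k)$ \emph{exceptional} if $E(\beta_i,\beta_j)=0$ for all $i<j$. Its \emph{dual roots} are
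\[
\rho_i:=s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i,\qquad 1\le i\le k.
\]
We claim no novelty for the lemmas in this section. The first two are familiar in the crystallographic case~\cite{HuberyKrause}, and the subspace $U(x)$ below should be compared with the absolute moved space of Gobet~\cite{Gobet}.

\begin{lemma}\label{lem:exceptional}
Let $(\beta_1,\ldots,\beta_k)$ be exceptional with span $U$, and let $x=s_{\beta_1}\cdots s_{\beta_k}$.

\noindent(i) The roots $\beta_1,\ldots,\beta_k$ are linearly independent and $E$ is nondegenerate on $U$.

\noindent(ii) One has $E(xv,u)=-E(u,v)$ for all $u\in U$ and $v\in V$.

\noindent(iii) The element $x$ depends only on $U$.

\noindent(iv) The dual roots satisfy $s_{\rho_k}\cdots s_{\rho_1}=x$, and $[E(\rho_i,\beta_j)]$ is the identity matrix.
\end{lemma}

\begin{proof}
(i) The matrix $[E(\beta_i,\beta_j)]$ is unitriangular.

(ii) Fix $j$ and put $v'=s_{\beta_{j+1}}\cdots s_{\beta_k}v$. The reflection $s_{\beta_i}$ changes a vector by a multiple of $\beta_i$. So it preserves $E(\cdot,\beta_j)$ when $i<j$ and preserves $E(\beta_j,\cdot)$ when $i>j$. With \eqref{eq:reflect} this gives
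\[
E(xv,\beta_j)=E(s_{\beta_j}v',\beta_j)=-E(\beta_j,v')=-E(\beta_j,v).
\]

(iii) The vector $xv-v$ lies in $U$, and $E(xv-v,u)=-B(u,v)$ for all $u\in U$ by (ii). By (i), this determines $xv-v$.

(iv) The product telescopes. Since $\rho_i-\beta_i$ is a combination of $\beta_1,\ldots,\beta_{i-1}$, one has $E(\rho_i,\beta_j)=E(\beta_i,\beta_j)$ for $j\ge i$. For $j<i$, applying (ii) to $(\beta_1,\ldots,\beta_{i-1})$ gives $E(\rho_i,\beta_j)=-E(\beta_j,\beta_i)=0$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $x\in\NC(W,c)$. The roots of any reduced factorization of $x$ form an exceptional sequence, and their span $U(x)$ does not depend on the factorization.
\end{lemma}

\begin{proof}
The sequence $(\alpha_1,\ldots,\alpha_n)$ is exceptional. Up to signs, a Hurwitz move replaces consecutive roots $(\beta,\gamma)$ by $(s_\beta\gamma,\beta)$ or $(\gamma,s_\gamma\beta)$. Both pairs have the same span as $(\beta,\gamma)$, and $E(s_\beta\gamma,\beta)=E(\gamma,s_\gamma\beta)=-E(\beta,\gamma)$ by \eqref{eq:reflect}. Hence Hurwitz moves preserve exceptional sequences, and Theorem~\ref{thm:BDSW} gives the result for $x=c$.

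In general, let $k=\ell_T(x)$ and fix a reduced factorization of $x^{-1}c$ with roots $\beta_{k+1},\ldots,\beta_n$. Appending it to any reduced factorization of $x$ gives one of $c$. So the roots of the factorization of $x$ are exceptional and lie in $\{v:E(v,\beta_j)=0,\ \forall j>k\}$. By Lemma~\ref{lem:exceptional} (i), this subspace has dimension $k$ and they span it.
\end{proof}

Note that $x\in W_{U(x)}$, and that $x\le y\le c$ implies $U(x)\subseteq U(y)$.

For a function $f:\Phi\to\ZZ$ with $f(-\gamma)=-f(\gamma)$ we define the \emph{signed length}
\[
\ell_f(w):=\sum_{\gamma\in N(w)}f(\gamma),\qquad w\in W.
\]

\begin{lemma}\label{lem:cocycle}
For all $u,w\in W$ one has $N(uw)\subseteq N(u)\cup uN(w)$ and $\ell_f(uw)=\ell_f(u)+\ell_{f\circ u}(w)$.
\end{lemma}

\begin{proof}
Sorting the roots $\gamma$ by the signs of $\gamma$, $u^{-1}\gamma$, and $(uw)^{-1}\gamma$ gives
\[
N(uw)\setminus N(u)=uN(w)\cap\Phi^+\quad\text{and}\quad N(u)\setminus N(uw)=-(uN(w)\cap\Phi^-).
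\]
The inclusion follows. Since $f$ is odd, $\ell_f(uw)-\ell_f(u)$ is the sum of $f$ over $uN(w)$.
\end{proof}

\section{The corank one case}\label{sec:corank}

The elements of reflection length $n-1$ in $\NC(W,c)$ are the products $ct$, where $t$ is a reflection below $c$. The next proposition counts their inversions, and it also characterizes the reflections below $c$.

\begin{proposition}\label{prop:corank}
Let $\beta$ be a positive root with exactly $p$ nonzero coordinates. Put $t=s_\beta$, $x=ct$, $\theta=E(\cdot,\beta)$, and $U=\ker\theta$. Then $t\le c$ if and only if $x\in W_U$. In this case $U=U(x)$ and
\[
|N(x)\cap U|=n-1,\qquad |N(t)\cap U|=p-1,\qquad -x(N(t)\cap U)\subseteq N(x).
\]
\end{proposition}

\begin{proof}
If $t\le c$ then a reduced factorization of $x$ followed by $t$ is a reduced factorization of $c$. Lemma~\ref{lem:span} then gives $U(x)=U$, and so $x\in W_U$. From now on we only assume $x\in W_U$. Let $f(\gamma):=\sgn\theta(\gamma)\in\{-1,0,1\}$. We compare the signed lengths of $x$, $c$, and $t$.

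Every element of $W_U$ preserves $\theta$, and hence $f$. By Lemma~\ref{lem:cocycle}, the restriction of $\ell_f$ to $W_U$ is a homomorphism to $\ZZ$. It is trivial since $W_U$ is generated by involutions. Thus $\ell_f(x)=0$, and Lemma~\ref{lem:cocycle} applied to $c=xt$ gives
\begin{equation}\label{eq:ct}
\ell_f(t)=\ell_f(c).
\end{equation}

By \eqref{eq:N}, the inversions of $c$ are the dual roots of $(\alpha_1,\ldots,\alpha_n)$. By Lemma~\ref{lem:exceptional} (iv), the values of $\theta$ on them are the coordinates of $\beta$, which are nonnegative. Therefore
\begin{equation}\label{eq:c}
\ell_f(c)=p\quad\text{and}\quad|N(c)\cap U|=n-p.
\end{equation}

The map $\gamma\mapsto\gamma^*:=-t\gamma$ is an involution on $N(t)$, and $\gamma+\gamma^*=B(\beta,\gamma)\beta$. Its only fixed point is $\beta$, which contributes $1$ to $\ell_f(t)$. Since $\gamma$ and $\gamma^*$ are positive, one has $\theta(\gamma)+\theta(\gamma^*)=B(\beta,\gamma)>0$. So $\theta$ is positive on at least one member of each pair $\{\gamma,\gamma^*\}$. Such a pair contributes at least $0$ to $\ell_f(t)$. If it meets $U$, then it does so in one root and contributes exactly $1$. Hence $\ell_f(t)\ge1+|N(t)\cap U|$, and by \eqref{eq:ct} and \eqref{eq:c},
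\begin{equation}\label{eq:t}
|N(t)\cap U|\le p-1.
\end{equation}

Now $cN(t)=xtN(t)=-xN(t)$ and $x$ preserves $U$. Lemma~\ref{lem:cocycle} applied to $x=ct$ gives
\begin{equation}\label{eq:union}
N(x)\cap U\ \subseteq\ (N(c)\cap U)\cup-x(N(t)\cap U).
\end{equation}
The right side has at most $(n-p)+(p-1)=n-1$ elements. The cardinality of the left side is the length of $x$ in $W_U$, which is at least $\ell_T(x)\ge\ell_T(c)-1=n-1$. It follows that $\ell_T(x)=n-1$, that is, $t\le c$, and that equality holds in both \eqref{eq:t} and \eqref{eq:union}.
\end{proof}

\begin{example}\label{ex:count}
In Example~\ref{ex:553}, let $\tau=2\cos(\pi/5)$. The root of $t=s_2s_1s_2$ is $\beta=\alpha_1+\tau\alpha_2$, so $p=2$. The values of $\theta$ on $N(c)$ are $1,\tau,0,0$, and its values on $N(t)=\{\alpha_2,\ \beta,\ \tau\alpha_1+\tau\alpha_2\}$ are $0,1,\tau$. The three zeros account for the three inversions of $x$ in $U$. The root of $r$ is $\gamma=\tau^2\alpha_1+\tau\alpha_2+\alpha_3$, and
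\[
B(\gamma,\alpha_2)=-\tau^2<-2,\qquad B(\gamma,\alpha_4)=-1,\qquad B(\alpha_2,\alpha_4)=0.
\]
So $r,s_2,s_4$ are the canonical generators of the group they generate, by Theorem~\ref{thm:Dyer} (iii). The first value shows why we allow numbers below $-2$ in \S\ref{sec:roots}.
\end{example}

\section{The general case}\label{sec:general}

We first explain why it is enough to count inversions.

\begin{lemma}\label{lem:count}
Let $x\in\NC(W,c)$ and $k=\ell_T(x)$, and suppose that $|N(x)\cap U(x)|=k$. Then there is an exceptional sequence $(\delta_1,\ldots,\delta_k)$ in $\Delta(W_{U(x)})$ with the following properties.

\noindent(i) One has $x=s_{\delta_1}\cdots s_{\delta_k}$, and every reduced factorization of $x$ arises from this one by Hurwitz moves.

\noindent(ii) One has $\Delta(P(x))=\{\delta_1,\ldots,\delta_k\}$, so $P(x)$ is a standard parabolic subgroup of $W_{U(x)}$.

\noindent(iii) The set $N(x)\cap U(x)$ consists of the dual roots of $(\delta_1,\ldots,\delta_k)$.
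\end{lemma}

\begin{proof}
Put $U=U(x)$. The length of $x$ in $W_U$ is $k$, so $x=s_{\delta_1}\cdots s_{\delta_k}$ with $\delta_i\in\Delta(W_U)$. This is a reduced factorization in $W$. By Lemma~\ref{lem:span} the sequence $(\delta_1,\ldots,\delta_k)$ is exceptional, and in particular its terms are distinct. The same lemma shows that every reduced factorization of $x$ in $W$ lies in $W_U$, where it is again reduced. Thus (i) follows from Theorem~\ref{thm:BDSW} applied to $W_U$.

By (i), the reflections $s_{\delta_i}$ generate $P(x)$, and Theorem~\ref{thm:Dyer} (iii) gives (ii). Finally, \eqref{eq:N} applied to $P(x)$ shows that the $k$ dual roots lie in $N(x)\cap U$, which has only $k$ elements.
\end{proof}

\begin{theorem}\label{thm:count}
Every $x\in\NC(W,c)$ satisfies $|N(x)\cap U(x)|=\ell_T(x)$. Hence the conclusions of Lemma~\ref{lem:count} hold for all $x\in\NC(W,c)$.
\end{theorem}

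\begin{proof}
We use induction on $n$, for all Coxeter systems and all geometric representations at once. If $x=c$ then $U(x)=V$ and $|N(c)|=n$. Otherwise choose $y$ with $x\le y\le c$ and $\ell_T(y)=n-1$. By Proposition~\ref{prop:corank}, Lemma~\ref{lem:count} applies to $y$. So $P(y)$ is a Coxeter group of rank $n-1$ with Coxeter element $y$ and geometric representation $U(y)$.

Extend a reduced factorization of $x$ to one of $y$. The result lies in $P(y)$ and is reduced there. Hence $x\in\NC(P(y),y)$, and both $\ell_T(x)$ and $U(x)$ are the same in $P(y)$ as in $W$. The induction hypothesis gives
\[
|N(x)\cap\Phi(P(y))\cap U(x)|=\ell_T(x).
\]
Since $P(y)$ is a standard parabolic subgroup of $W_{U(y)}$, the element $x$ has the same length in these two groups. By Theorem~\ref{thm:Dyer} (i), this means that $N(x)\cap U(y)=N(x)\cap\Phi(P(y))$. As $U(x)\subseteq U(y)$, the set in the display is $N(x)\cap U(x)$.
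\end{proof}

Theorem~\ref{thm:Coxeter} and Corollary~\ref{cor:Hurwitz} (i) now follow from Lemma~\ref{lem:count} (i) and (ii).

\begin{proof}[Proof of Corollary~\ref{cor:Hurwitz} (ii) and (iii)]
(ii) The element $x$ has the same reduced factorizations in $W$ and in $P(x)$. In either group, $z\le z'\le x$ holds exactly when $z$ and $z'$ are the products of two nested initial segments of one such factorization. So $[1,x]=\NC(P(x),x)$ as posets. If $x\le y\le c$, then $x^{-1}y\le c$ and $z\mapsto x^{-1}z$ is an isomorphism from $[x,y]$ to $[1,x^{-1}y]$.

(iii) Suppose that $W'\supseteq P(x)$ is generated by $k$ reflections, and let $U'$ be the span of their roots. Then $W'\subseteq W_{U'}$, so $U(x)\subseteq U'$, and comparing dimensions gives $U'=U(x)$. The roots $\delta_1,\ldots,\delta_k$ of Lemma~\ref{lem:count} lie in $\Delta(W_{U'})\cap\Phi(W')$, and this set is contained in $\Delta(W')$ by definition. By Theorem~\ref{thm:Dyer} (ii) they exhaust $\Delta(W')$. Thus $W'=P(x)$.
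\end{proof}

The next consequence is needed in Section~\ref{sec:unfold}.

\begin{corollary}\label{cor:orthogonal}
Let $\beta\in\Phi^+$ and suppose that $t=s_\beta\le c$. Then one reduced factorization of $ct$ contains all the reflections $s_\gamma$ with $\gamma\in N(t)$ and $E(\gamma,\beta)=0$.
\end{corollary}

\begin{proof}
Put $x=ct$. By Lemma~\ref{lem:count} (iii) and Lemma~\ref{lem:exceptional} (iv), the roots in $N(x)\cap U(x)$, suitably ordered, give a reduced factorization of $x$. Conjugating each entry by $x^{-1}$ gives another one, with roots $x^{-1}(N(x)\cap U(x))$. By Proposition~\ref{prop:corank} this set contains $-\gamma$ for every $\gamma$ in the statement.
\end{proof}

\begin{remark}
There are exactly $p-1$ such roots $\gamma$, where $p$ is the size of the support of $\beta$. This parallels a theorem of Schofield, by which an exceptional representation of a quiver supported on $p$ vertices is built from an orthogonal pair of smaller ones in $p-1$ ways; see Ringel~\cite{Ringel}.
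\end{remark}

\section{Unfolding and inclusion}\label{sec:unfold}

Theorem~\ref{thm:inclusion} does not involve a geometric representation, so in this section we take $B(\alpha_s,\alpha_t)=-2$ whenever $m_{st}=\infty$.

\subsection{The integral case}
The following statement is a consequence of the known correspondence between noncrossing partitions and subcategories~\cite{IgusaSchiffler,HuberyKrause}. We derive it from the results quoted in \S\ref{sec:quivers}.

\begin{proposition}\label{prop:integral}
Suppose that all $B(\alpha_i,\alpha_j)$ are integers. If $x,y\in\NC(W,c)$ and $P(x)\subseteq P(y)$ then $x\le y$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:quiver} (iii), reduced factorizations of $x$ and $y$ give exceptional sequences of representations $(X_1,\ldots,X_k)$ and $(Y_1,\ldots,Y_l)$. Let $\A$ be the closure of the second one, so that $\A$ is equivalent to the category of representations of an acyclic quiver $Q'$ with $l$ vertices. The dimension vectors of the objects of $\A$ span a space of dimension at most $l$ containing $U(y)$, and so they span $U(y)$. By Lemma~\ref{lem:exceptional} (iii), every exceptional sequence of length $l$ in $\A$ gives a reduced factorization of $y$.

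This applies to the simple objects of $\A$ in a suitable order, and their reflections generate $P(y)$ by Corollary~\ref{cor:Hurwitz} (i). Hence $\Phi(P(y))$ is the root system of $Q'$. Each $\dimv X_i$ is a positive root in it, because $P(x)\subseteq P(y)$. By Theorem~\ref{thm:quiver} (i) for $Q'$, some indecomposable object of $\A$ has this dimension vector, and by the same theorem for $Q$ it is isomorphic to $X_i$. So $(X_1,\ldots,X_k)$ lies in $\A$ and extends to an exceptional sequence of length $l$ in $\A$. Thus $x$ is the product of a subsequence of a reduced factorization of $y$.
\end{proof}

\subsection{The unfolded group}
We next embed $W$ in a group to which Proposition~\ref{prop:integral} applies. The construction goes back to Lusztig~\cite{Lusztig}; see Elias and Heng~\cite{EliasHeng} for a recent account.

Let $M$ be the tensor product of the Euclidean spaces $\RR^{m-1}$, where $m$ runs through the distinct finite weights $m_{st}\ge3$. Let $\B$ be its standard orthonormal basis and $d:=|\B|$. For each such $m$, let $A_m$ be the adjacency matrix of the path with $m-1$ vertices, acting on the corresponding factor of $M$. Put $A_2:=0$ and $A_\infty:=2I$. These symmetric operators commute with each other. For finite $m$ the eigenvalues of $A_m$ have the form $2\cos(j\pi/m)$ with $0<j<m$. The tensor product $\lambda$ of the Perron--Frobenius eigenvectors of the paths has positive coordinates and satisfies $A_{m_{st}}\lambda=-B(\alpha_s,\alpha_t)\lambda$ for all $s\ne t$.

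Define a symmetric bilinear form on $\widetilde V:=M\otimes V$ by
\[
\widetilde B(a\otimes\alpha_s,\,b\otimes\alpha_t):=
\begin{cases}
2\langle a,b\rangle, & s=t,\\
-\langle A_{m_{st}}a,b\rangle, & s\ne t.
\end{cases}
\]
On distinct elements of the basis $\{b\otimes\alpha_s:b\in\B,\ s\in S\}$ it takes values in $\{0,-1,-2\}$. So it is a geometric representation of a Coxeter group $\widetilde W$ of rank $nd$. For fixed $s\in S$ the simple reflections in the roots $b\otimes\alpha_s$ commute. Their product $\varphi(s)$ negates $M\otimes\alpha_s$, and it sends $a\otimes\alpha_t$ to $a\otimes\alpha_t+A_{m_{st}}a\otimes\alpha_s$ for $t\ne s$.

Let $e$ be a common eigenvector of the operators $A_m$. Then each $\varphi(s)$ acts on $e\otimes V$ as the reflection in $e\otimes\alpha_s$. If $s\ne t$ and $m=m_{st}<\infty$, then $e\otimes\alpha_s$ and $e\otimes\alpha_t$ span a positive definite plane. The product $\varphi(s)\varphi(t)$ rotates this plane by a multiple of $2\pi/m$ and fixes its orthogonal complement in $e\otimes V$. Since the vectors $e$ span $M$, we obtain a homomorphism $\varphi:W\to\widetilde W$.

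The element $\tilde c:=\varphi(s_1)\cdots\varphi(s_n)$ is a Coxeter element of $\widetilde W$. We write $\widetilde E$ for its Euler form, and use the symbols $N$, $U$, $P$, $\ell_T$, and $\le$ in both groups. Define $\pr:\widetilde V\to V$ by $\pr(a\otimes v)=\langle a,\lambda\rangle v$. Evaluating on basis vectors and simple reflections gives
\begin{equation}\label{eq:equivariant}
\pr\circ\,\varphi(w)=w\circ\pr,\qquad\varphi(w)(\lambda\otimes v)=\lambda\otimes wv,\qquad\widetilde E(\tilde v,\lambda\otimes v)=E(\pr\tilde v,v)
\end{equation}
for all $w\in W$, $v\in V$, and $\tilde v\in\widetilde V$. In particular $\varphi$ is injective. Also, $\pr$ sends each positive root to a nonzero vector with nonnegative coordinates.

A \emph{lift} of a root $\beta\in\Phi$ is any set $\varphi(w)(\B\otimes\alpha_s)$ with $w\alpha_s=\beta$. It consists of $d$ pairwise orthogonal roots, and the product of their reflections is $\varphi(s_\beta)$. By \eqref{eq:equivariant}, its span contains $\lambda\otimes\beta$, and $\pr$ sends each of its elements to a positive multiple of $\beta$. If $L$ is a lift of $\beta$ then $\varphi(u)L$ is a lift of $u\beta$ for all $u\in W$.

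\begin{lemma}\label{lem:lift}
Let $x,y\in\NC(W,c)$ and $w\in W$.

\noindent(i) The set $N(\varphi(w))$ is contained in a union of lifts of the roots in $N(w)$, one lift for each root.

\noindent(ii) Replacing each root of a reduced factorization of $x$ by any lift gives a reduced factorization of $\varphi(x)$. Hence $\ell_T(\varphi(x))=d\,\ell_T(x)$ and $\pr U(\varphi(x))=U(x)$, and $x\le y$ implies $\varphi(x)\le\varphi(y)\le\tilde c$.

\noindent(iii) If $P(x)\subseteq P(y)$ then $\varphi(x)\le\varphi(y)$.\noindent(iv) One has $w\in P(y)$ if and only if $\varphi(w)\in P(\varphi(y))$.
\end{lemma}

\begin{proof}
(i) One has $N(\varphi(s))=\B\otimes\alpha_s$. Apply Lemma~\ref{lem:cocycle} along a reduced expression of $w$ and compare with \eqref{eq:N}.

(ii) Lifting a reduced factorization of $c$ writes $\tilde c$ as a product of $nd=\ell_T(\tilde c)$ reflections, so the result is reduced. All the assertions follow by taking initial segments. Note that (ii) also gives $\varphi(P(y))\subseteq P(\varphi(y))$.

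(iii) Take a reduced factorization of $x$ and one of $y$. By Corollary~\ref{cor:Hurwitz} (i) and Theorem~\ref{thm:Dyer} (ii), each root of the first can be written up to sign as $u\gamma$, where $u\in P(y)$ and $\gamma$ is a root of the second. If $L$ is a lift of $\gamma$, then $\varphi(u)L$ is a lift of $u\gamma$ whose reflections lie in $P(\varphi(y))$. By (ii) and Corollary~\ref{cor:Hurwitz} (i), the reflections in these lifts generate $P(\varphi(x))$. Thus $P(\varphi(x))\subseteq P(\varphi(y))$, and Proposition~\ref{prop:integral} applies.

(iv) Let $(\delta_1,\ldots,\delta_l)$ be the sequence given by Lemma~\ref{lem:count} for $y$, with dual roots $\rho_1,\ldots,\rho_l\in N(y)$. Choose a lift $L_i$ of each $\delta_i$. We claim that
\[
\Delta(P(\varphi(y)))=L_1\cup\cdots\cup L_l.
\]
By (ii), listing $L_1,\ldots,L_l$ in turn gives an exceptional sequence that spans $U(\varphi(y))$. Since each $L_i$ is orthogonal, the dual roots of this sequence are the elements of the sets $\varphi(s_{\delta_1}\cdots s_{\delta_{i-1}})L_i$, which are lifts of the $\rho_i$. As $\rho_i$ is positive and $y^{-1}\rho_i$ is negative, \eqref{eq:equivariant} shows that these $ld$ roots are inversions of $\varphi(y)$. By Theorem~\ref{thm:count} they make up all of $N(\varphi(y))\cap U(\varphi(y))$. Now Lemma~\ref{lem:exceptional} (iv) and Lemma~\ref{lem:count} (iii) show that both sides of the claim are the basis of $U(\varphi(y))$ dual to this set under $\widetilde E$. The form $\widetilde E$ is nondegenerate on $U(\varphi(y))$, so the claim holds.

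Suppose that $\varphi(w)\in P(\varphi(y))$ and $w\ne1$. Then $\varphi(w)\ne1$, so $N(\varphi(w))$ meets $\Delta(P(\varphi(y)))$, and hence meets some $L_i$. Applying $\pr$ gives $\delta_i\in N(w)$. Thus $s_{\delta_i}w$ is shorter than $w$, and its image under $\varphi$ still lies in $P(\varphi(y))$. Induction on $\ell(w)$ gives $w\in P(y)$. The other implication was noted in (ii).
\end{proof}

\subsection{The order relation}
It remains to bring a relation in $\NC(\widetilde W,\tilde c)$ back to $W$. We begin with reflections.

\begin{proposition}\label{prop:reflection}
Let $y\in\NC(W,c)$, and let $t\in P(y)$ be a reflection with $t\le c$. Then $t\le y$.
\end{proposition}

\begin{proof}
Let $\beta$ be the positive root of $t$ and put $\theta=E(\cdot,\beta)$. Write $y=s_{\delta_1}\cdots s_{\delta_l}$ as in Lemma~\ref{lem:count}, and $\beta=b_1\delta_1+\cdots+b_l\delta_l$. Deleting the factors with $b_i=0$ gives an element $y'\le y$. The remaining factors are the canonical generators of $P(y')$, and $t\in P(y')$ by \S\ref{sec:roots} applied to $P(y)$. So we may assume that all $b_i$ are nonzero. Put
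\[
z:=yt\quad\text{and}\quad K:=U(y)\cap\ker\theta.
\]

We first show that $|N(z)\cap K|\ge l-1$. By Lemma~\ref{lem:lift} (iii) one has $\varphi(t)\le\varphi(y)$. Hence $\ell_T(\varphi(z))=(l-1)d$, and a reduced factorization of $\varphi(z)$ followed by a lift of $\beta$ is a reduced factorization of $\varphi(y)$. By Lemma~\ref{lem:span}, every $\tilde v\in U(\varphi(z))$ lies in $U(\varphi(y))$ and satisfies $\widetilde E(\tilde v,\lambda\otimes\beta)=0$. Thus $\pr U(\varphi(z))\subseteq K$ by \eqref{eq:equivariant}. Theorem~\ref{thm:count}, applied in $\widetilde W$, gives $(l-1)d$ inversions of $\varphi(z)$ in $U(\varphi(z))$. By Lemma~\ref{lem:lift} (i) they are covered by lifts of the roots in $N(z)\cap K$, one lift of size $d$ for each root. This proves the inequality.

Next we show that $|N(t)\cap K|\ge l-1$. One has $N(z)\subseteq N(y)\cup yN(t)$ by Lemma~\ref{lem:cocycle}. By Lemma~\ref{lem:count} (iii) and Lemma~\ref{lem:exceptional} (iv), the values of $\theta$ on $N(y)\cap U(y)$ are $b_1,\ldots,b_l$. So $N(y)$ does not meet $K$, and
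\[
N(z)\cap K\subseteq yN(t)=-zN(t).
\]
The element $z\in P(y)$ preserves $U(y)$. It also preserves $\theta$, because Lemma~\ref{lem:exceptional} (ii) and \eqref{eq:reflect} give $E(ytv,\beta)=-E(\beta,tv)=E(v,\beta)$. Hence $-z^{-1}$ maps $N(z)\cap K$ into $N(t)\cap K$.

By Corollary~\ref{cor:orthogonal}, we can now choose $\gamma_1,\ldots,\gamma_{l-1}\in N(t)\cap K$ such that $(s_{\gamma_1},\ldots,s_{\gamma_{l-1}},t)$ is a subsequence of a reduced factorization of $c$. Then $(\gamma_1,\ldots,\gamma_{l-1},\beta)$ is an exceptional sequence of $l$ roots in $U(y)$, so it spans $U(y)$. Lemma~\ref{lem:exceptional} (iii) gives $y=s_{\gamma_1}\cdots s_{\gamma_{l-1}}t$, and therefore $t\le y$.
\end{proof}

The following result contains Theorem~\ref{thm:inclusion}.

\begin{theorem}\label{thm:embedding}
For $x,y\in\NC(W,c)$ the following are equivalent: (i) $x\le y$, (ii) $P(x)\subseteq P(y)$, and (iii) $\varphi(x)\le\varphi(y)$. In particular, $\varphi$ identifies $\NC(W,c)$ with an induced subposet of $\NC(\widetilde W,\tilde c)$.
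\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem:lift} (iii). We deduce (i) from (iii) by induction on $\ell_T(x)$, the case $x=1$ being trivial. Choose a reflection $t\le x$. Then $\varphi(t)\le\varphi(x)\le\varphi(y)$, so $\varphi(t)\in P(\varphi(y))$. Lemma~\ref{lem:lift} (iv) gives $t\in P(y)$, and Proposition~\ref{prop:reflection} gives $t\le y$.

Thus $xt$ and $yt$ lie in $\NC(W,c)$ and have reflection lengths $\ell_T(x)-1$ and $\ell_T(y)-1$. Since $(yt)(xt)^{-1}=yx^{-1}$, condition (iii) and Lemma~\ref{lem:lift} (ii) give
\[
\ell_T\bigl(\varphi(yt)\varphi(xt)^{-1}\bigr)=d\,\ell_T(y)-d\,\ell_T(x)=\ell_T(\varphi(yt))-\ell_T(\varphi(xt)).
\]
So $\varphi(xt)\le\varphi(yt)$, and $xt\le yt$ by induction. This says that $\ell_T(yx^{-1})=\ell_T(y)-\ell_T(x)$, which is (i).
\end{proof}

\section{Remarks and questions}\label{sec:future}

\subsection{Subspaces}
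The subgroup $P(x)$ can be a proper subgroup of $W_{U(x)}$, and Theorem~\ref{thm:inclusion} fails with $U(x)$ in place of $P(x)$. For example, let the Coxeter diagram be the cycle $s_1,s_2,s_3,s_4$ with all weights equal to $3$. Put $r=s_2s_3s_4s_3s_2$, whose root is $\alpha_2+\alpha_3+\alpha_4$. Then $c=s_1\cdot r\cdot s_3\cdot(s_3s_2s_3)$, so $x=s_1rs_3\le c$ and $P(x)=\langle s_1,r\rangle\times\langle s_3\rangle$. The reflection $t=s_4s_2s_1s_2s_4$ satisfies $t\le s_2s_4t=s_1s_2s_4\le c$. Its root $\alpha_1+\alpha_2+\alpha_4$ lies in $U(x)$ but not in $\Phi(P(x))$. For which $(W,c)$ does $P(x)=W_{U(x)}$ hold for all $x\le c$?

\subsection{Other elements}
The hypothesis $x\le c$ cannot be dropped from Theorem~\ref{thm:Coxeter}. The longest element in type $B_2$ lies above all four reflections. It is not a Coxeter element, and its reduced factorizations form two Hurwitz orbits.

\subsection{The image of the unfolding}
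Theorem~\ref{thm:embedding} compares elements that are already known to lie in $\NC(W,c)$. We do not have a description of the image of $\NC(W,c)$ inside $\NC(\widetilde W,\tilde c)$. It would also be good to prove Proposition~\ref{prop:reflection} with roots alone. Representation theory enters our argument only through Proposition~\ref{prop:integral}.

\subsection{Coxeter diagrams}
Example~\ref{ex:553} shows that the diagram of $P(x)$ may carry weights that do not occur in the diagram of $W$. Which Coxeter diagrams arise from the elements of a given $\NC(W,c)$? By Corollary~\ref{cor:Hurwitz} (ii), an answer that also records the Coxeter elements would describe all intervals of $\NC(W,c)$ up to isomorphism.

\begin{thebibliography}{99}

\bibitem{BDSW}
B. Baumeister, M. Dyer, C. Stump, and P. Wegener, A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements, Proc. Amer. Math. Soc. Ser. B 1 (2014), 149--154.

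\bibitem{Bessis}
D. Bessis, The dual braid monoid, Ann. Sci. \'Ecole Norm. Sup. (4) 36 (2003), 647--683.

\bibitem{BessisFree}
D. Bessis, A dual braid monoid for the free group, J. Algebra 302 (2006), 55--69.

\bibitem{BjornerBrenti}
A. Bj\"orner and F. Brenti, Combinatorics of Coxeter groups, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{BonnafeDyer}
C. Bonnaf\'e and M. Dyer, Semidirect product decomposition of Coxeter groups, Comm. Algebra 38 (2010), 1549--1574.

\bibitem{BradyWatt}
T. Brady and C. Watt, $K(\pi,1)$'s for Artin groups of finite type, Geom. Dedicata 94 (2002), 225--250.

\bibitem{CB}
W. Crawley-Boevey, Exceptional sequences of representations of quivers, in: Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14, Amer. Math. Soc., 1993, 117--124.

\bibitem{DPS}
E. Delucchi, G. Paolini, and M. Salvetti, Dual structures on Coxeter and Artin groups of rank three, Geom. Topol. 28 (2024), 4295--4336.

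\bibitem{Deodhar}
V. Deodhar, A note on subgroups generated by reflections in Coxeter groups, Arch. Math. 53 (1989), 543--546.

\bibitem{Dyer}
M. Dyer, Reflection subgroups of Coxeter systems, J. Algebra 135 (1990), 57--73.

\bibitem{DyerTwisted}
M. Dyer, Hecke algebras and shellings of Bruhat intervals II: twisted Bruhat orders, in: Kazhdan--Lusztig theory and related topics, Contemp. Math. 139, Amer. Math. Soc., 1992, 141--165.

\bibitem{EliasHeng}
B. Elias and E. Heng, Coxeter embeddings are injective, arXiv preprint, 2024.

\bibitem{Gobet}
T. Gobet, Absolute moved spaces and noncrossing partition posets in arbitrary Coxeter groups, arXiv:2609.37867.

\bibitem{HuberyKrause}
A. Hubery and H. Krause, A categorification of non-crossing partitions, J. Eur. Math. Soc. 18 (2016), 2273--2313.

\bibitem{IgusaSchiffler}
K. Igusa and R. Schiffler, Exceptional sequences and clusters, J. Algebra 323 (2010), 2183--2202.

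\bibitem{IngallsThomas}
C. Ingalls and H. Thomas, Noncrossing partitions and representations of quivers, Compos. Math. 145 (2009), 1533--1562.

\bibitem{Kac}
V. Kac, Infinite root systems, representations of graphs and invariant theory, Invent. Math. 56 (1980), 57--92; Part II, J. Algebra 78 (1982), 141--162.

\bibitem{Lusztig}
G. Lusztig, Some examples of square integrable representations of semisimple $p$-adic groups, Trans. Amer. Math. Soc. 277 (1983), 623--653.

\bibitem{Paolini}
G. Paolini, The dual approach to the $K(\pi,1)$ conjecture, arXiv:2112.05255.

\bibitem{PaoliniSalvetti}
G. Paolini and M. Salvetti, Proof of the $K(\pi,1)$ conjecture for affine Artin groups, Invent. Math. 224 (2021), 487--572.

\bibitem{ReadingSpeyer}
N. Reading and D. Speyer, Sortable elements in infinite Coxeter groups, Trans. Amer. Math. Soc. 363 (2011), 699--761.

\bibitem{Ringel}
C. M. Ringel, Exceptional objects in hereditary categories, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a Ser. Mat. 4 (1996), 150--158.

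\end{thebibliography}

\end{document}
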